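\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\slr}{\mathrm{SL}_d(\R)}
\newcommand{\slz}{\mathrm{SL}_d(\Z)}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\cE}{\mathcal E}
\newcommand{\KE}{\mathcal K_{\mathcal E}}
\newcommand{\VE}{V_{\mathcal E}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Invariant random subgroups of affine and parabolic groups
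via recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Biringer--Bowen--Tamuz classification
of the invariant random subgroups of $\R^d\rtimes\slr$ and of the parabolic
subgroups of $\slr$, using Poincar\'e recurrence and matrix computations.
The original statements need two corrections: there are additional examples
in the affine case when $d=2$, and a symmetrization is sometimes required
in the parabolic case when $d$ is even.
\end{abstract}

\tableofcontents

\section{Introduction}

The closed subgroups of a locally compact second countable group $G$ form a
compact metrizable space $\Sub_G$ in the Chabauty topology, and $G$ acts on
this space by conjugation.

\begin{defn}
A random closed subgroup of $G$ is an \emph{invariant random subgroup}
(IRS) if this action preserves its law. It is \emph{ergodic} if its law is.
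\end{defn}

The notion goes back to \cite{AGV,Bowen,Vershik}. Suppose that $N\le G$ is
closed and that $G/N$ has an invariant probability measure $\eta$. An IRS of
$N$ with law $\nu$ then \emph{induces} the IRS of $G$ with law
$\int g_*\nu\,d\eta(gN)$. A random conjugate of a lattice is the basic
example.

Biringer, Bowen and Tamuz \cite{BBT} described the IRSs of special affine
groups and of parabolic subgroups of $\slr$. Their route passes through two
structure theorems for IRSs of $A\rtimes\Gamma$ that meet $A$ trivially. It
uses continuous families of Haar measures, four lemmas on invariant
measures, and the theory of lattices in nilpotent Lie groups.

Here we replace all of this with one fact: under iterated conjugation by a
fixed element, an IRS almost surely returns arbitrarily close to itself.
Glasner and Lederle \cite{GL} showed how effective this observation is in
discrete groups. In Lie groups we can conjugate by contractions, and then
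recurrence yields the parabolic classification almost at once. No result of
\cite{BBT} and no rigidity theorem is used.

We treat all three theorems in the introduction of \cite{BBT}, whose arXiv
version we follow. Two of them are false as stated in some cases. We give
counterexamples, and prove corrected statements that contain the original
ones wherever those are true.

\subsection{IRSs of special affine groups}

Write $\SL(\Lambda)$ for the stabilizer in $\slr$ of a lattice
$\Lambda<\R^d$, and call a translate of a lattice a \emph{grid}. The
stabilizers of grids in $\R^d\rtimes\slr$ are the conjugates of the groups
$\Lambda\rtimes\SL(\Lambda)$. We assume $d\geq2$, since for $d=1$ an ergodic
IRS is just a fixed closed subgroup of $\R$.

\begin{thm}\label{thm:affine}
Every non-trivial ergodic IRS $H$ of $\R^d\rtimes\slr$ is of one of two
types:
\begin{enumerate}
\item $H=\R^d\rtimes K$, where $K$ is an IRS of $\slr$;
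\item for some lattice $\Lambda<\R^d$, $H$ is induced from an IRS of
$\R^d\rtimes\SL(\Lambda)$ whose intersection with $\R^d$ is $\Lambda$.
\end{enumerate}
An IRS of the second type is induced from an IRS of
$\Lambda'\rtimes\SL(\Lambda')$, for some lattice $\Lambda'$, if and only if
it almost surely preserves a grid. For $d\geq3$ this is always the case.
\end{thm}

For $d\ge3$ this gives exactly \cite[Theorem 1.1]{BBT}. That theorem asserts
the last sentence for $d=2$ as well, where it fails.

\begin{remark}\label{rem:plane}
Fix $\theta\notin\Q$, and let $L$ be generated by the translations $\Z^2$
and the maps
\[
(x,y)\mapsto(x+2y,\,y+\theta),\qquad (x,y)\mapsto(x,\,y+2x).
\]
The linear parts of these maps freely generate a finite index subgroup of
$\SL_2(\Z)$, Sanov's subgroup. By freeness $L\cap\R^2=\Z^2$, so $L$ is a
lattice in $\R^2\rtimes\SL_2(\R)$, and its random conjugate is an ergodic
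IRS of the second type. If $L$ preserved a translate of a lattice
$\Lambda'$, we would have $\Z^2\subset\Lambda'$ and hence
$\Lambda'\subset\Q^2$. But the first map moves every point by an irrational
vector. So no conjugate of $L$ lies in any $\Lambda'\rtimes\SL(\Lambda')$.
\end{remark}

The proof in \cite{BBT} infers $H\le\Lambda\rtimes\SL(\Lambda)$ from
$H\cap\R^d=\Lambda$, in every dimension. The example shows that this step
needs an argument that uses $d\ge3$, and we supply one in
\S\ref{sec:grids}.

The integral version \cite[Theorem 1.2]{BBT} needs no change. Let
$\Gamma(n)\le\slz$ be the principal congruence subgroup of level $n$.

\begin{thm}\label{thm:integral}
For every non-trivial ergodic IRS $H$ of $\Z^d\rtimes\slz$ there are
$n\ge1$ and an IRS $K$ of $\slz$ with
$H\cap(n\Z^d\rtimes\Gamma(n))=n\Z^d\rtimes K$.
\end{thm}

\subsection{IRSs of parabolic subgroups of $\slr$}

Fix a decomposition $\R^d=S_1\oplus\dots\oplus S_n$, and let $P\le\slr$
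consist of the block upper triangular matrices. Then $P=V\rtimes R$, where
$V$ is the group of block unitriangular matrices and $R$ is the group of
block diagonal matrices $(A_1,\dots,A_n)$ of determinant one.

Call a set $\cE$ of pairs $(i,j)$, $1\le i<j\le n$, a \emph{pattern} if
$(i,j)\in\cE$ implies $(i',j')\in\cE$ whenever $i'\le i$ and $j'\ge j$. The
elements of $V$ whose off-diagonal blocks vanish outside $\cE$ form a normal
subgroup $\VE$ of $P$. Let $\KE$ be the group of elements of $R$ that act
trivially on $V/\VE$.

\begin{thm}\label{thm:parabolic}
A random subgroup of $P$ is an ergodic IRS if and only if it equals
$\VE\rtimes K$ for a pattern $\cE$ and an ergodic IRS $K$ of $R$ that lies
in $\KE$.

The possible laws of $K$ are the measures $\frac12(\kappa+\sigma_*\kappa)$,
where $\kappa$ is the law of an ergodic IRS of $\KE$, and $\sigma\in R$
depends only on $P$ and $\cE$. One can take $\sigma=I$ if $R$ acts on $\KE$
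by inner automorphisms, which it always does when $d$ is odd.
\end{thm}

With $\sigma=I$ this is \cite[Theorem 1.3]{BBT}. In general $\sigma$ cannot
be omitted.

\begin{remark}\label{rem:sign}
Take blocks of sizes $2,1,1$ and $\cE=\{(1,2),(1,3)\}$. Then
\[
\KE=\{(A,\lambda,\lambda)\mid\lambda^2\det A=1\},
\]
which acts on its subgroup $\SL_2(\R)$ by inner automorphisms. The element
$(\diag(1,-1),1,-1)$ of $R$ acts by the outer automorphism. Choose a closed
oriented hyperbolic surface with no orientation reversing isometry, and let
$K$ be a random conjugate of the corresponding lattice in $\SL_2(\R)$. Then
$K$ is an ergodic IRS of $\KE$, but its law is not $R$-invariant. So
$\VE\rtimes K$ is not an IRS of $P$.
\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:general} collects the consequences of recurrence that we
need, along with a standard fact about induction. Theorem
\ref{thm:parabolic} is proved in \S\ref{sec:parabolic}, and Theorems
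\ref{thm:affine} and \ref{thm:integral} in \S\ref{sec:affine}. Several
lemmas are special cases of known results. We name the source in each case
and include a proof.

\section{IRSs in semidirect products}\label{sec:general}

We write $\pr:A\rtimes\Gamma\to\Gamma$ for the projection and
$[a,b]=aba^{-1}b^{-1}$. The standard basis vectors are $e_i$, the matrix
units are $E_{ij}$, and $U_{ij}=\{I+tE_{ij}\mid t\in\R\}$ for $i\ne j$. For
distinct $i,j,l$,
\begin{equation}\label{eq:comm}
[I+sE_{ij},\,I+tE_{jl}]=I+stE_{il}.
\end{equation}
The objects that we attach to a closed subgroup (intersections, closures of
projections, Lie algebras, spans, fixed sets) are Borel functions of it. We
omit these routine checks.

\subsection{Recurrence}

Poincar\'e's theorem says that if a homeomorphism $T$ of a compact metric
space preserves a Borel probability measure, then almost every point $x$ is
the limit of a subsequence of $(T^kx)_{k\geq1}$. On $\Sub_G$ it reads as
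follows.

\begin{lem}\label{lem:rec}
Let $H$ be an IRS of $G$ and let $g\in G$. Almost surely:
\begin{enumerate}
\item[(a)] if $h_k\in H$ and $g^kh_kg^{-k}$ converges as $k\to\infty$, then
the limit lies in $H$;
\item[(b)] every element of $H$ is a limit of elements $g^kh_kg^{-k}$, with
$h_k\in H$ and $k\to\infty$ along a subsequence.
\end{enumerate}
\end{lem}

\begin{proof}
Almost surely $g^kHg^{-k}\to H$ along a subsequence. Both claims follow from
the definition of Chabauty convergence.
\end{proof}

On a Grassmannian it gives a form of Furstenberg's lemma \cite{Furstenberg},
which was applied to Lie algebras of IRSs in \cite{7s}.

\begin{lem}\label{lem:unip}
If a unipotent linear map $u$ preserves the law of a random subspace $X$ of
$\R^N$, then $uX=X$ almost surely.
\end{lem}

\begin{proof}
The Pl\"ucker coordinates of $u^kX$ are polynomials in $k$. So $u^kX$
converges, necessarily to a $u$-invariant subspace. By recurrence the limit
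is almost surely $X$.
\end{proof}

\subsection{Contractions and translations}

The next lemma is the key to the parabolic case. Its mechanism is the one
behind the Mautner phenomenon.

\begin{lem}\label{lem:split}
Let $G=A\rtimes\Gamma$, and suppose that a central element $a$ of $\Gamma$
satisfies $a^kva^{-k}\to e$ for all $v\in A$. Then every IRS $H$ of $G$
almost surely satisfies
\[
H=(H\cap A)\rtimes(H\cap\Gamma)\qquad\text{and}\qquad
[A,\,H\cap\Gamma]\subset H\cap A.
\]
\end{lem}

\begin{proof}
If $vr\in H$ with $v\in A$ and $r\in\Gamma$, then $a^k(vr)a^{-k}\to r$, so
$r\in H$ by Lemma \ref{lem:rec}(a). This is the first claim.

By invariance, the first claim almost surely holds for $w^{-1}Hw$ too, for
all $w$ in a countable dense subset of $A$. If $r\in H\cap\Gamma$, then
$w^{-1}rw\in w^{-1}Hw$ projects to $r$, so $r\in w^{-1}Hw$. Hence
$[w,r]\in H\cap A$. Since $H$ is closed, this extends to all $w\in A$.
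\end{proof}

Special affine groups contain no such contraction, so there we conjugate by
translations. We write $(v,M)$ for the map $x\mapsto Mx+v$.

\begin{lem}\label{lem:transl}
Let $H$ be an IRS of $\R^d\rtimes\slr$ or of $\Z^d\rtimes\slz$. Almost
surely, if $H$ is non-trivial and $\pr H$ is discrete, then $H\cap\R^d$
spans $\R^d$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:unip}, the span of $H\cap\R^d$ is almost surely invariant
under all the matrices $I+E_{ij}$, so it is $0$ or $\R^d$. It is therefore
enough to find one nonzero translation in $H$.

Suppose $(v,M)\in H$ with $M\ne I$, and pick $i$ with $Me_i\ne e_i$. Lemma
\ref{lem:rec}(b) for $g=(e_i,I)$ gives $(v_k,M_k)\in H$ such that, along a
subsequence,
\[
\big(v_k+k(I-M_k)e_i,\;M_k\big)\longrightarrow(v,M).
\]
As $\pr H$ is discrete, eventually $M_k=M$. Then $H$ contains the
translation by $v_k-v=k(M-I)e_i+o(1)$, which is nonzero for large $k$.
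\end{proof}

\begin{remark}
The analogous statement \cite[Theorem 2.6]{BBT} concerns any group
$\R^d\rtimes\Gamma$ and has no discreteness hypothesis. It says that $\pr H$
acts trivially on $\R^d$ when $H\cap\R^d=0$. Its proof treats $\pr H$ as
closed, and in that generality the statement is false. Let $t\in\R$ act on
$\R^2$ by $(y,z)\mapsto(y,z+ty)$. In $\R^2\rtimes\R$, the plane $\{y=0\}$ is
an abelian normal subgroup on which conjugation acts by shears. A
Haar-random unimodular lattice in this plane is an IRS. It almost surely
meets $\R^2$ trivially and has dense projection to $\R$. Lemma
\ref{lem:dense} below rules out this behavior in special affine groups.
\end{remark}

\subsection{Induction}

The following is the standard description of actions that factor onto a
homogeneous space.

\begin{lem}\label{lem:induce}
Let $N\le G$ be a closed subgroup, with both groups unimodular. Let $(H,y)$
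be a random element of $\Sub_G\times G/N$ with $G$-invariant law, such that
$H$ fixes $y$. Then there is an IRS $H_0$ of $N$ such that, conditionally on
$y=gN$, the group $H$ is distributed as $gH_0g^{-1}$. In particular, $H$ is
induced from $H_0$.
\end{lem}

\begin{proof}
Integrating Haar measure of $N$ along cosets lifts the law of $(H,y)$ to a
Radon measure on $\Sub_G\times G$. It is invariant under
$(H,g)\mapsto(\gamma H\gamma^{-1},\gamma gn)$ for $\gamma\in G$ and
$n\in N$. In the coordinates $(H_0,g)=(g^{-1}Hg,g)$, these maps are
$(H_0,g)\mapsto(n^{-1}H_0n,\gamma gn)$. Invariance under $\gamma$ shows that
the measure is the product of a finite measure $\nu$ with Haar measure of
$G$. Invariance under $n$ shows that $\nu$ is $N$-invariant. As $H$ fixes
$y$, the measure $\nu$ is carried by $\Sub_N$. Normalized, it is the law of
$H_0$.
\end{proof}

\section{IRSs of parabolic subgroups}\label{sec:parabolic}

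Choose a basis $e_1,\dots,e_d$ by listing bases of $S_1,\dots,S_n$ in order,
and define $\bar p$ by $e_p\in S_{\bar p}$. For $p\ne q$, the group $U_{pq}$
lies in $P$ when $\bar p\le\bar q$, and in $V$ when $\bar p<\bar q$.

\begin{lem}\label{lem:pattern}
If $H$ is an IRS of $P$, then almost surely $H\cap V=\VE$ for some pattern
$\cE$.
\end{lem}

\begin{proof}
Choose $b=\diag(\beta_1,\dots,\beta_d)\in R$ with $0<\beta_1<\dots<\beta_d$,
such that the ratios $\omega_{pq}=\beta_p/\beta_q$, $p<q$, are distinct.
Given $x\ne I$ in $H\cap V$, let $x_{pq}$ be its nonzero off-diagonal entry
with the largest ratio $\omega=\omega_{pq}<1$. Then
\[
b^kxb^{-k}=\exp\big(\omega^k(x_{pq}E_{pq}+o(1))\big).
\]
For $t\in\R$, pick integers $m_k$ with $m_k\omega^kx_{pq}\to t$. Then
$b^kx^{m_k}b^{-k}\to I+tE_{pq}$, so $U_{pq}\le H$ by Lemma
\ref{lem:rec}(a). Multiplying $x$ on the left by $I-x_{pq}E_{pq}$ clears the
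entry $(p,q)$. It changes no other entries except those at $(p,s)$ with
$s>q$, which have smaller ratios. Repeating this, we reduce $x$ to $I$. So
$H\cap V$ is generated by the groups $U_{pq}$ that it contains.

This leaves finitely many possibilities for $H\cap V$, and $P$ permutes
those of positive probability. A divisible group acts trivially on a finite
set, so almost surely every $U_{pq}\le P$ normalizes $H\cap V$. By
\eqref{eq:comm}, if $U_{pq}\le H\cap V$, then $U_{p'q'}\le H\cap V$ whenever
$\bar p'\le\bar p$ and $\bar q'\ge\bar q$. So for some pattern $\cE$, the
group $H\cap V$ is generated by the $U_{pq}$ with $(\bar p,\bar q)\in\cE$.
By the same row reduction, these generate $\VE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
Let $H$ be an ergodic IRS of $P$. Then $H\cap V=\VE$ by Lemma
\ref{lem:pattern}, and $\cE$ is constant by ergodicity. An element
$(\alpha_1I,\dots,\alpha_nI)\in R$ with $0<\alpha_1<\dots<\alpha_n$ is
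central in $R$ and contracts $V$. So Lemma \ref{lem:split} gives
$H=\VE\rtimes K$ with $K=H\cap R$ and $[V,K]\subset\VE$, that is,
$K\le\KE$.

Conversely, $V$ normalizes $\VE\rtimes K$ for every closed $K\le\KE$, and
the map $K\mapsto\VE\rtimes K$ is an $R$-equivariant embedding. So
$\VE\rtimes K$ is an ergodic IRS of $P$ exactly when $K$ is an ergodic IRS
of $R$. This proves the first assertion.

For the second, note that $r=(A_1,\dots,A_n)$ acts on the $(i,j)$ block by
$T\mapsto A_iTA_j^{-1}$. So $r\in\KE$ exactly when $A_i$ and $A_j$ are given
by the same scalar for each pair $i<j$ outside $\cE$. For any $r\in R$,
obtain $r'$ by replacing $A_i$ with $I$ for all indices $i$ that occur in
such a pair. Then $r$ and $r'$ induce the same automorphism of $\KE$. If
$\det r'=s^d$ with $s\in\R$, this automorphism is inner, since
$s^{-1}r'\in\KE$. Such an $s$ exists if $d$ is odd or $\det r'>0$.

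Hence the inner automorphisms of $\KE$ have index at most two among those
induced by $R$, and index one when $d$ is odd. Let $\sigma\in R$ represent
the other coset, or let $\sigma=I$ if there is none. If $\kappa$ is
$\KE$-invariant and ergodic, then $\frac12(\kappa+\sigma_*\kappa)$ is
$R$-invariant and ergodic. Conversely, let $\mu$ be $R$-invariant and
ergodic. If $B$ is a $\KE$-invariant set, then $B\cup\sigma B$ is
$R$-invariant, so $\mu(B)>0$ implies $\mu(B)\geq\frac12$. Thus $\mu$ is
either $\KE$-ergodic, or the average of two $\KE$-ergodic measures that
$\sigma$ exchanges.
\end{proof}

\section{IRSs of special affine groups}\label{sec:affine}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By Lemma \ref{lem:transl}, $H\cap\Z^d$ has finite index $n$ in $\Z^d$, and
$n$ is constant by ergodicity. Then $n\Z^d\le H$, so the theorem holds with
$K=H\cap\Gamma(n)$.
\end{proof}

From now on $G=\R^d\rtimes\slr$.

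\subsection{The two types}

The next lemma is a case of Auslander's theorem; see
\cite[Chapter VIII]{Raghunathan}. The proof is the commutator argument of
Bieberbach and Zassenhaus.

\begin{lem}\label{lem:dense}
If $H\le G$ is discrete, then $\pr H$ is not dense in $\slr$.
\end{lem}

\begin{proof}
Suppose it is dense. Then some $g\in H$ has a linear part $M$ with $d$
distinct eigenvalues $\lambda_i\in(\frac34,\frac54)\setminus\{1\}$. After an
affine change of coordinates, $g=(0,M)$ with $M$ diagonal.

The map $\phi(x)=[g,x]$ fixes $e$, and its derivative there is $\Ad(g)-1$.
The eigenvalues $\lambda_i-1$ and $\lambda_i/\lambda_j-1$ of this derivative
have modulus less than one. So $e$ has an open neighborhood $\Omega$ such
that $\phi(\Omega)\subset\Omega$ and $\phi^k\to e$ on $\Omega$. We take
$\Omega$ so small that the linear parts of its elements have no zero
diagonal entry.

By density there is $x=(v,N)\in H$ with $(0,N)\in\Omega$ and $N$ not
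diagonal. For small $t>0$, the dilation $(w,B)\mapsto(tw,B)$ moves $x$ into
$\Omega$, and it commutes with $\phi$. Hence $\phi^k(x)\to e$, and the
linear parts $N_k$ of $\phi^k(x)$ have no zero diagonal entry. As $H$ is
discrete, eventually $N_k=I$.

But if $N_{k+1}=[M,N_k]$ is diagonal, then so is $N_kM^{-1}N_k^{-1}$. Then
$N_k$ permutes the coordinate axes, and having no zero diagonal entry, it is
diagonal. Working backwards, $N_0=N$ is diagonal, a contradiction.
\end{proof}

\begin{proof}[Proof of the dichotomy in Theorem \ref{thm:affine}]
Rational translations and rational elementary matrices generate a dense
subgroup of $G$, and act unipotently in the adjoint representation. So by
Lemma \ref{lem:unip}, the Lie algebras of $H$ and of $\overline{\pr H}$ are
almost surely ideals in the Lie algebras of $G$ and of $\slr$.

A nonzero ideal in the Lie algebra of $G$ meets $\R^d$ non-trivially, as one
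sees by bracketing with $\R^d$, and so contains $\R^d$ by irreducibility. By
ergodicity, either $H$ almost surely contains $\R^d$, which is the first
type, or $H$ is almost surely discrete.

Assume the latter. Since $\mathfrak{sl}_d(\R)$ is simple, $\pr H$ is dense
or discrete, and by Lemma \ref{lem:dense} it is discrete. By Lemma
\ref{lem:transl}, $\Lambda_H=H\cap\R^d$ is a lattice. Its covolume is
constant by ergodicity. The lattices of this covolume form the homogeneous
space $G/(\R^d\rtimes\SL(\Lambda))$, where $\Lambda$ is any one of them, and
$H$ fixes the point $\Lambda_H$. Lemma \ref{lem:induce}, applied to
$(H,\Lambda_H)$, shows that $H$ is of the second type.
\end{proof}

\subsection{Invariant grids}\label{sec:grids}

In the three lemmas below $d\ge3$. The first is a form of a theorem of
Glasner and Lederle \cite{GL}; compare also \cite{Bekka} and
\cite[Remark 1]{BBT}.

\begin{lem}\label{lem:elem}
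Let $K$ be an IRS of $\slz$. Almost surely, either $K\le\{\pm I\}$, or in a
suitable basis of $\Z^d$ there is $m\ge1$ with $I+mE_{ij}\in K$ for all
$i\ne j$.
\end{lem}

\begin{proof}
Since $\slz$ is countable and discrete, Lemma \ref{lem:rec}(b) gives almost
surely:
\begin{equation}\label{eq:boom}
\text{for all $\gamma\in K$ and $u\in\slz$, there is $k\ge1$ with
$[u^k,\gamma]\in K$.}
\end{equation}
Suppose $\gamma\in K$ is not scalar, and choose $u=I+E_{ij}$ that does not
commute with it. Then $u^k=I+kE_{ij}$ does not commute with $\gamma$ either,
so $K$ contains some $\delta=[u^k,\gamma]\ne I$. Each of $u$ and
$\gamma u\gamma^{-1}$ fixes a rational hyperplane pointwise. As $d\geq3$,
the matrix $\delta$ fixes a primitive vector, which we may take to be $e_1$.

For an integer row $f$ with $fe_1=0$, put $T(f)=I+e_1f$. Then
$[T(f)^k,\delta]=T(k(f-f\delta^{-1}))$. Either $\delta$ itself has the form
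$T(f)$, or $f\ne f\delta^{-1}$ for some such $f$. In both cases, by
\eqref{eq:boom}, $K$ contains some $T(f)\ne I$. After changing
$e_2,\dots,e_d$, this element lies in $U_{12}$.

By \eqref{eq:boom} and \eqref{eq:comm}, if $K$ meets $U_{ij}$ non-trivially
and $l\ne i,j$, then it also meets $U_{il}$ and $U_{lj}$ non-trivially. So
it meets every $U_{ij}$ non-trivially, and we take a common multiple.
\end{proof}

Fix $m\geq 1$, put $u_{ij}=I+mE_{ij}$, and let $\Delta$ be the group that
the $u_{ij}$ generate. The next lemma is due to Tits \cite{Tits}, and the
proof is Suslin's factorization; see \cite{Nica}.

\begin{lem}\label{lem:tits}
$\Delta$ contains every $\slz$-conjugate of $u_{ij}^m$.
\end{lem}

\begin{proof}
Such a conjugate is $I+m^2zf$, for an integer column $z$ and an integer row
$f$ with $fz=0$. There is also an integer row $s$ with $sz=1$, and
\[
f=\sum_{p<q}(f_ps_q-f_qs_p)(z_qe_p\tp-z_pe_q\tp).
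\]
Each summand annihilates $z$ and has at most two nonzero entries. On rows
annihilating $z$, the map $f\mapsto I+m^2zf$ is a homomorphism, so we may
assume that $f_r=0$ for some $r$. With $z'=z-z_re_r$,
\[
I+m^2zf=[\,I+mz'e_r\tp,\;I+me_rf\,]\;(I+m^2z_re_rf).
\]
Each of the three matrices on the right differs from $I$ by multiples of $m$
in the off-diagonal part of one row or column, so lies in $\Delta$.
\end{proof}

The first half of the next proof is a direct computation of a case of the
vanishing of first cohomology for higher rank lattices \cite{Margulis}.

\begin{lem}\label{lem:grid}
If $H\le\R^d\rtimes\slz$ satisfies $H\cap\R^d=\Z^d$ and $\Delta\le\pr H$,
then $H$ preserves a grid.
\end{lem}

\begin{proof}
For $(v,M)\in H$, the class $c(M)$ of $v$ in the $\Q$-vector space
$(\R/\Q)^d$ depends only on $M$, and $c(MN)=c(M)+Mc(N)$. If $M$ and $N$
commute, then $(M-I)c(N)=(N-I)c(M)$. Write $c^{ij}=c(u_{ij})$, with
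subscripts for coordinates, and let $i,j,l$ be distinct. The commuting pairs
$(u_{ij},u_{lj})$ and $(u_{ij},u_{il})$ give
\begin{equation}\label{eq:pairs}
c^{ij}_j=0,\qquad c^{ij}_l=c^{il}_j.
\end{equation}
In particular $c(u_{il}^m)=mc^{il}$. Applying $c$ to the relation
$u_{ij}u_{jl}=u_{il}^mu_{jl}u_{ij}$ and dividing by $m$, we get
\[
c^{il}=(c^{jl}_j-mc^{ij}_l)\,e_i-c^{ij}_l\,e_j.
\]
The $j$th coordinate reads $c^{il}_j=-c^{ij}_l$, so $c^{ij}_l=0$ by
\eqref{eq:pairs}. Thus $c^{il}=c^{jl}_je_i$. It follows that $y_l=c^{jl}_j$
does not depend on $j\ne l$, and that $c^{il}=(u_{il}-I)(y/m)$ for all
$i\ne l$.

Move the origin to a lift of $-y/m$ to $\R^d$. Then every $c^{il}$ becomes
zero, so the lifts of the $u_{il}$ to $H$ have rational translation parts.
Hence for some $n$, all elements of $H$ with linear part in $\Delta$ have
translation part in $\frac1n\Z^d$.

Now take any $(v,M)\in H$, and a lift $(w,u)\in H$ of $u=u_{ij}^m$. We have
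\[
(v,M)^{-1}(w,u)(v,M)=\big(M^{-1}(w+m^2v_je_i),\;M^{-1}uM\big).
\]
By Lemma \ref{lem:tits} the linear part is in $\Delta$. So both $w$ and
$w+m^2v_je_i$ lie in $\frac1n\Z^d$. As $j$ is arbitrary,
$v\in\frac1{nm^2}\Z^d$. Therefore $H$ preserves $\frac1{nm^2}\Z^d$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:affine}]
Let $H$ be of the second type. Suppose first that $d\ge3$. Identifying
$\Lambda$ with $\Z^d$, we have that $H$ is induced from an IRS $H_0$ of
$\R^d\rtimes\slz$ with $H_0\cap\R^d=\Z^d$. If $\pr H_0=\{I\}$, then $H_0$
preserves $\Z^d$. If $\pr H_0=\{\pm I\}$, then $H_0$ is generated by $\Z^d$
and some $(v,-I)$, and it preserves $\frac12v+\Z^d$. Otherwise Lemmas
\ref{lem:elem} and \ref{lem:grid} apply. So $H_0$, and hence $H$, almost
surely preserves a grid.

Now let $d\ge2$. An IRS induced from $\Lambda'\rtimes\SL(\Lambda')$ clearly
preserves a grid. Conversely, suppose that $H$ almost surely preserves a
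grid. The lattice underlying that grid contains $\Lambda_H$, so it lies in
$\frac1n\Lambda_H$ for some $n$. Then $H$ has a fixed point on the torus
$\R^d/\frac1n\Lambda_H$. Take the least $n$ for which there is such a fixed
point; it is constant by ergodicity.

Since $H$ acts affinely on the torus, its fixed points form a coset of a
compact subgroup. Choose a point $y$ from the normalized Haar measure on
this coset. The construction is equivariant, so $(H,y)$ has $G$-invariant
law. The point $y$ is a grid of fixed covolume, and such grids form the
homogeneous space $G/(\Lambda'\rtimes\SL(\Lambda'))$ with
$\Lambda'=\frac1n\Lambda$. By Lemma \ref{lem:induce}, $H$ is induced from an
IRS of $\Lambda'\rtimes\SL(\Lambda')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{7s}
M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov,
J.~Raimbault, and I.~Samet.
On the growth of $L^2$-invariants for sequences of lattices in Lie groups.
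\emph{Ann. of Math. (2)}, 185(3):711--790, 2017.

\bibitem{AGV}
M.~Ab\'ert, Y.~Glasner, and B.~Vir\'ag.
Kesten's theorem for invariant random subgroups.
\emph{Duke Math. J.}, 163(3):465--488, 2014.

\bibitem{Bekka}
B.~Bekka.
Operator-algebraic superrigidity for $\SL_n(\Z)$, $n\ge3$.
\emph{Invent. Math.}, 169(2):401--425, 2007.

\bibitem{BBT}
I.~Biringer, L.~Bowen, and O.~Tamuz.
Invariant random subgroups of semidirect products.
arXiv:1703.01282.

\bibitem{Bowen}
L.~Bowen.
Random walks on random coset spaces with applications to Furstenberg
entropy.
\emph{Invent. Math.}, 196(2):485--510, 2014.

\bibitem{Furstenberg}
H.~Furstenberg.
A note on Borel's density theorem.
\emph{Proc. Amer. Math. Soc.}, 55(1):209--212, 1976.

\bibitem{GL}
Y.~Glasner and W.~Lederle.
Strong subgroup recurrence and the Nevo--Stuck--Zimmer theorem.
arXiv:2208.14758.

\bibitem{Margulis}
G.~A. Margulis.
\emph{Discrete subgroups of semisimple Lie groups}.
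Springer-Verlag, Berlin, 1991.

\bibitem{Nica}
B.~Nica.
A true relative of Suslin's normality theorem.
\emph{Enseign. Math.}, 61:151--159, 2015.

\bibitem{Raghunathan}
M.~S. Raghunathan.
\emph{Discrete subgroups of Lie groups}.
Springer-Verlag, New York, 1972.

\bibitem{Tits}
J.~Tits.
Syst\`emes g\'en\'erateurs de groupes de congruence.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 283(9), 1976.

\bibitem{Vershik}
A.~M. Vershik.
Totally nonfree actions and the infinite symmetric group.
\emph{Mosc. Math. J.}, 12(1):193--212, 2012.

\end{thebibliography}
\end{document}
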